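\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\DeclareMathOperator{\Res}{Res}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[thm]{Remarks}

\begin{document}
\title{Sepcanonical systems and functions of degree two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14H10, 14H51}
\keywords{Canonical system, nodal curve, hyperelliptic curve, residues}

\begin{abstract}
We give a short proof of Ran's theorem that the sepcanonical system of a
semistable middle-azimuthal curve is essentially very ample unless the curve
is hyperelliptic. Duality on the normalization turns any failure of very
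ampleness into a rational function with at most two poles, and a count of
zeros shows that this function is a hyperelliptic map. There is no induction,
and Catanese's theorem on 2-inseparable curves is recovered rather than used.
We also find the one case in which a clause of the printed statement is false,
and show that the image has an ordinary tacnode there.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
The canonical map of a smooth curve of genus $\geq2$ is an embedding or a
double cover of a rational normal curve. On a stable curve $X$ that can be
disconnected at one or two nodes, it may be birational on one component and of
degree 2 on another. Ran \cite{ran} restored the dichotomy by means of the
\emph{sepcanonical system}. One cuts $X$ at its separating nodes and separating
pairs of nodes, and takes on each piece the differentials with certain poles at
the cuts. His Theorem 6.5 says that these systems are essentially very ample on
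all the pieces, unless $X$ is hyperelliptic, when all of them give double
covers. It is applied to the stable hyperelliptic locus in \cite{ran2}. Our
purpose is to give a simpler proof (Theorem \ref{main}).

The proof in \cite{ran} goes through very ampleness lemmas for several complete
twists of the dualizing sheaf, Catanese's classification of 2-inseparable
hyperelliptics \cite{cat}, the structure theory of polyseparators, and a
projection argument for azimuths. It ends with two inductions, one for curves
of semicompact type and one for the others. We treat all the poles on a piece
at once, and argue as for a smooth curve. If a subscheme of length 2 is not
embedded, Serre duality gives a rational function with at most two poles. The
Pencil Lemma \ref{pencil} shows that it is a double cover of $\PP^1$. Duality
also constrains its jets at the cuts, and for a double cover these constraints
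say exactly that the whole of $X$ is hyperelliptic. The only theorem we quote
is Serre duality for smooth curves.

The printed statement needs attention in two places. First, the two points left
on one side of a separating pair may lie on different pieces, and the
definition in \cite{ran} then does not apply. We group such pieces into
\emph{blocks}; nothing changes where the original definition applies. Second,
one clause in the definition of essential very ampleness fails when $X$ is
hyperelliptic except for a single regular azimuth. The image then has an
ordinary tacnode (Proposition \ref{tacnode}). In every other case we prove the
clause as printed.

The method has classical sources. Describing differentials by residue
conditions dual to conditions on functions is due to Rosenlicht \cite{ros}, who
used it to study canonical maps of integral singular curves; see \cite{km} for
a modern account. The count in the Pencil Lemma is an elementary form of the
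use of 3-connectedness by Catanese, Franciosi, Hulek and Reid
\cite[Theorem 3.6]{cfhr}. Blocks are the usual 3-edge-connected classes of the
dual graph (compare \cite{cv}). The closest recent work is that of Schwegele
\cite[\S4]{sch}. He decomposes a stable curve, glues the separating pairs,
pinches the marked points, and tests hyperellipticity by applying Catanese's
theorem to the resulting curves. That criterion concerns dualizing sheaves and
involves no azimuths. We know of no earlier proof of Ran's theorem besides his
own.

\medskip\noindent
\textbf{Conventions.} Curves are projective and nodal over $\mathbb C$. To
\emph{cut} a node is to normalize it. As in \cite{ran}, a \emph{sep} is a node
whose cutting disconnects the curve, and a \emph{bisep} is a pair of nodes,
neither a sep, whose cutting does so. The \emph{2-components} are the connected
curves left after all seps and biseps are cut. A system $V\subset H^0(L)$
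\emph{embeds} a finite scheme $z$ if $V\to L|_z$ is onto. We regard
$V(-D)=V\cap H^0(L(-D))$ as a system of sections of $L(-D)$. Until just before
Theorem \ref{main}, $X$ is a stable curve of genus $\geq2$.

\section{Blocks and their marks}
This section contains all the combinatorics we need. Call two irreducible
components of $X$ equivalent if they stay connected to each other whenever at
most two nodes are cut. A \emph{block} is the union of an equivalence class.
It may be disconnected.

\begin{lem}\label{block}
Let $Y$ be a block.

{\rm(i)} Each connected component $Z$ of $\overline{X\setminus Y}$ meets $Y$ in
a sep or a bisep. We call $Z\cap Y$ a \emph{mark} of $Y$: a \emph{unimark} or a
\emph{bimark}, respectively.

{\rm(ii)} If the irreducible components of $Y$ are divided into two nonempty
sets $A,B$, then at least three of the nodes and bimarks of $Y$ link $A$
to $B$.
\end{lem}
\begin{proof}
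(i) Suppose $Z\cap Y$ contains three nodes. Attach the corresponding edges, as
pendant edges, to a spanning tree of the dual graph of $Z$. Some vertex $v$ of
$Z$ is joined to the three new ends by edge-disjoint paths. Deleting two edges
from the dual graph of $X$ spares one of these paths, and leaves the vertices
of $Y$ connected to each other. Hence $v$ belongs to $Y$, which is absurd. So
$Z\cap Y$ consists of one or two nodes. If there are two, they lie on a cycle,
because the vertices of $Y$ stay connected when both are cut. Thus neither is a
sep.

(ii) Otherwise, cut the linking nodes and one node of $X$ at each linking
bimark. This disconnects $A$ from $B$ in $X$ with at most two cuts.
\end{proof}

For a mark $m=Z\cap Y$, write $Z_m=Z$. This is a union of blocks. Let $m^*$
denote the same nodes viewed as points of $Z_m$. We call $m$ \emph{matched} if
$m^*$ lies on a single block. It is then a mark of that block, since
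$\overline{X\setminus Z_m}$ is connected.

\begin{remarks}\label{compare}
These remarks serve only to compare our terms with Ran's.

(i) A sep or bisep separates the two branches at each of its nodes. So by Lemma
\ref{block}(i), the 2-components are the connected components of the blocks. It
is taken for granted in \cite[3.10]{ran} that each bimark lies on one
2-component. When this holds, blocks are connected by Lemma \ref{block}(ii),
and so \emph{are} the 2-components. It fails for two disjoint lines joined by
three elliptic curves, each meeting both lines once. There the two lines form
one block.

(ii) A bimark $m$ is matched iff its bisep $\{e_1,e_2\}$ meets no other bisep.
Hence all marks are matched iff $X$ is of semicompact type. Indeed, suppose two
cuts separate the points of $m^*$. One is needed to break a path through $e_1$
and $e_2$, so the other is a node $e$ separating these points in $Z_m$, and
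$\{e_1,e\}$ is a bisep. Conversely, if $\{e_1,e\}$ is another bisep, then $e$
lies on every cycle through $e_1$. So $e$ separates the ends of $e_1$ and $e_2$
within its own side, and these ends lie on different blocks. That side must be
$Z_m$.
\end{remarks}

\section{Pencil Lemma}
Here we show that a function of small degree on a block, which respects nearly
all nodes and marks, respects all of them. Fix a block $Y$ with normalization
$N$. The \emph{special divisors} on $N$ are
\begin{itemize}
\item the preimage $x'+x''$ of each node of $Y$;
\item $D_m=2p$ for each unimark $m=\{p\}$;
\item $D_m=p+q$ for each bimark $m=\{p,q\}$.
\end{itemize}
They are pairwise disjoint. A rational function $f$ on $N$ is a choice of one
on each component; it is \emph{constant} if it has one value on all of $N$. We
say $f$ \emph{contracts} a divisor if the divisor lies in a scheme-theoretic
fibre of $f:N\to\PP^1$. Let $d(f)$ be the number of poles of $f$, with
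multiplicity, and $b(f)$ the number of special divisors that it does not
contract.

\begin{defn}
A \emph{hyperelliptic map} of $Y$ is a finite map $N\to\PP^1$ of degree 2
having every special divisor as a fibre. It descends to $Y$. If one exists, the
block $Y$ is \emph{hyperelliptic}.
\end{defn}

\begin{lem}[Pencil Lemma]\label{pencil}
A nonconstant rational function $f$ on $N$ with $d(f)+b(f)\leq2$ is a
hyperelliptic map.
\end{lem}
\begin{proof}
Suppose $f\equiv c$ on some component. Let $A$ consist of all components on
which $f\equiv c$, and $B$ of the others. On $B$ the function $f-c$ has exactly
$d(f)$ zeros. Each node or bimark linking $A$ to $B$ either supplies one of
these zeros or is not contracted. Lemma \ref{block}(ii) gives
$d(f)+b(f)\geq3$, a contradiction. So $f$ is finite.

If $d(f)=1$, then $f$ is an isomorphism $N\simeq\PP^1$ and contracts no special
divisor. There is then at most one special divisor, contrary to the stability
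of $X$. Hence $d(f)=2$ and $b(f)=0$.
\end{proof}

If $Y$ has a mark $m$, its hyperelliptic map is unique up to automorphisms of
$\PP^1$. For if $f,f'$ are two, both normalized to have polar divisor $D_m$,
then some $f'-cf$ has $d\leq1$ and $b\leq1$, and is therefore constant.

\section{Sepcanonical system}
We recall the definitions of \cite[\S\S3, 5, 6]{ran}, taken with respect to all
seps and biseps, and then put them in dual form.

An \emph{azimuth} at a pair of smooth points $p,q$ is a line
$\zeta\subset T_p\oplus T_q$. It is \emph{regular} if it is neither summand. A
\emph{middle azimuth} at a bisep with preimages $p,q$ and $p^*,q^*$ is a line in
\[(T_p\otimes T_{p^*})\oplus(T_q\otimes T_{q^*}).\]
Coordinatewise multiplication by a regular azimuth at $p^*,q^*$ is a bijection
from azimuths at $p,q$ to middle azimuths. From now on $X$ is
\emph{middle-azimuthal}, that is, each bisep carries a middle azimuth. On a
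block with hyperelliptic map $f$, each bimark has a regular \emph{hyperelliptic
azimuth}, the kernel of
\[df_p+df_q:T_p\oplus T_q\to T_{f(p)}\PP^1.\]

\begin{defn}\label{hyp}
(i) A bimark $m$ is \emph{compatible} if it is matched, the blocks of $m$ and
$m^*$ are hyperelliptic, and the middle azimuth is the product of the two
hyperelliptic azimuths.

(ii) $X$ is \emph{hyperelliptic} if all its blocks are hyperelliptic and all
their bimarks are compatible.

(iii) A mark $m$ is \emph{co-hyperelliptic} if it is matched, all blocks in
$Z_m$ are hyperelliptic, and all their bimarks other than $m^*$ are compatible.
A co-hyperelliptic bimark has an \emph{induced azimuth} $\zeta_m$, whose product
with the hyperelliptic azimuth at $m^*$ is the given middle azimuth.
\end{defn}

By Remarks \ref{compare}, these are Ran's notions. One pencil must serve all
the marks of a block, as his description of hyperelliptics by admissible double
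covers requires. Every block other than $Y$ lies in one of the $Z_m$, so for
any single block $Y$ the definition gives
\begin{equation}\label{criterion}
X\text{ is hyperelliptic}\iff
\begin{cases}
Y\text{ is hyperelliptic,}\\
\text{all marks of $Y$ are co-hyperelliptic, and}\\
\text{each $\zeta_m$ on $Y$ is the hyperelliptic azimuth.}
\end{cases}
\end{equation}

\begin{defn}
Put $\tau_m=2p$ for a co-hyperelliptic unimark, $\tau_m=3p$ for any other
unimark, and $\tau_m=2p+2q$ for a bimark. Let $L=\omega_Y(\sum\tau_m)$. The
\emph{sepcanonical system} on $Y$ is the space $V$ of $\alpha\in H^0(L)$ such
that
\begin{itemize}
\item the residues of $\alpha$ at each mark have sum zero;
\item at each co-hyperelliptic bimark, the value of $\alpha$ in
$L|_{p+q}=T_p\oplus T_q$ lies in $\zeta_m$.
\end{itemize}
\end{defn}

Ran's markings admit only regular $\zeta_m$, but we can include the others. If,
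say, $\zeta_m=T_p\oplus0$, its condition just makes $q$ a base point. We remove
that point by taking $\tau_m=2p+q$, and we no longer count $m$ as
co-hyperelliptic. This does not affect \eqref{criterion}, and all remaining
$\zeta_m$ are regular.

The pullback of $L$ to $N$ is $\omega_N(E)$, where
$E=\sum\tau_m+\sum(x'+x'')$. Write $E(x)$ for the multiplicity of $x$ in $E$,
and $t_x$ for a local coordinate at $x$. A \emph{tail} is an element of
\[\cT=\bigoplus_{x\in N}\mathbb C((t_x))\big/t_x^{E(x)}\mathbb C[[t_x]].\]
Every rational function $f$ has a tail $[f]$. Tails pair with
$H^0(\omega_N(E))$ by
\[\langle h,\alpha\rangle=\sum_x\Res_x(h_x\alpha).\]
We write $t$ for the coordinate at a single point, and $s,t$ for those at a
pair. For a special divisor $D$, let $R_D\subset\cT$ be spanned by the constant
1 on the support of $D$ and, if $D$ is a co-hyperelliptic bimark, by
$(\lambda s,\mu t)$, where $\lambda\,ds+\mu\,dt=0$ is the equation of
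$\zeta_m$. These tails express the conditions defining $\omega_Y$ and $V$, so
\[V=R^\perp,\qquad R=\bigoplus_D R_D.\]
Say that $f$ \emph{respects} $D$ if the part of $[f]$ along $D$ lies in $R_D$.
In that case $f$ is regular along $D$ and contracts $D$.

\begin{lem}\label{dual}
{\rm(i)} Let $R'\supset R$ be a subspace of $\cT$, and let $h\notin R'$ be a
tail orthogonal to $R'^\perp$. Then $[f]\in h+R'$ for some nonconstant rational
function $f$.

{\rm(ii)} If a hyperelliptic map $f$ respects $D_m$, then $m$ is
co-hyperelliptic. If moreover $m$ is a bimark, $\zeta_m$ is the hyperelliptic
azimuth.
\end{lem}
\begin{proof}
(i) By Serre duality on each component of $N$ \cite[Ch.~II]{serre}, the
quotient of $\cT$ by the tails of rational functions is finite-dimensional and
dual to $H^0(\omega_N(E))$. So the annihilator of $R'^\perp$ in this quotient
is the image of $R'$, which gives $f$. It is nonconstant because the tails of
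constants lie in $R$.

(ii) If $m$ were not co-hyperelliptic, $f$ would contract $\tau_m$, which has
degree $\geq3$. This is impossible for a double cover. At a co-hyperelliptic
bimark, $(df_p,df_q)$ is a nonzero multiple of the equation of $\zeta_m$.
\end{proof}

\section{Hyperelliptics and very ampleness}
We now determine the map given by $V$ on the block $Y$, first when $X$ is not
hyperelliptic and then when it is. The theorem follows.

\begin{prop}\label{embed}
Suppose $X$ is not hyperelliptic.

{\rm(i)} $V$ embeds every length-2 subscheme $z\subset Y$ other than the $D_m$
with $m$ co-hyperelliptic.

{\rm(ii)} If $m$ is co-hyperelliptic, then $V(-\tau_m)$ embeds $D_m$, unless
$m$ is a bimark and $X$ can be made hyperelliptic by changing the middle
azimuth at $m$ alone. In that case we call $m$ \emph{exceptional}.
\end{prop}
\begin{proof}
(i) Evaluation at $y\in Y$ is given by the tail $h_y=t_x^{E(x)-1}$, placed at
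one point $x\in N$ over $y$. If $z$ is not embedded, a nonzero functional on
$L|_z$ kills $V$. So $V$ is orthogonal to a nonzero tail $h$ of the following
form:
\[
\begin{array}{l|l}
z&h\\ \hline
\text{two distinct points }y,y'&\lambda h_y+\mu h_{y'}\\
2y,\text{ with $y$ smooth}&(\lambda+\mu/t)\,h_y\\
\text{supported at one node}&(\lambda+\mu/s,\ \nu/t).
\end{array}
\]
A nonzero element of $R_D$ has no pole, has a nonzero entry at each point of
$D$, and is constant unless $D$ is a co-hyperelliptic bimark. Since we have
excluded $z=D_m$ for co-hyperelliptic $m$, the table shows that $h\notin R$.

Lemma \ref{dual}(i) gives a nonconstant $f$ with $[f]\in h+R$. It has the same
poles as $h$, and respects every special divisor away from $z$. In each row
$d(f)+b(f)\leq2$:
\begin{itemize}
\item In the first, each of $y,y'$ contributes at most 1: to $d$ if it is
smooth and unmarked, and to $b$ otherwise.
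\item In the second, $d\leq2$ and $b=0$ if $y$ is unmarked, while $d,b\leq1$ if
$y$ is marked.
\item In the third, either $x'+x''$ is the polar divisor of $f$ and $b=0$, or
$d,b\leq1$.
\end{itemize}
By the Pencil Lemma, $f$ is a hyperelliptic map. In particular $d(f)=2$, which
by the same list forces $z$ to contain no marked point. So $f$ respects every
$D_m$. By Lemma \ref{dual}(ii) and \eqref{criterion}, $X$ is hyperelliptic, a
contradiction.

(ii) The space $V(-\tau_m)$ consists of the members of $V$ holomorphic at $m$.
It equals $R'^\perp$, where $R'$ is spanned by $R$ and all tails at $m$ without
poles. If it does not embed $D_m$, it is orthogonal to a nonzero tail
$\lambda/t+\mu/t^2$ or $(\lambda/s,\mu/t)$ at $m$. Lemma \ref{dual}(i) gives a
nonconstant $f$ with poles bounded by $D_m$ which respects all other special
divisors. Either $D_m$ is its polar divisor and $b=0$, or $d,b\leq1$. So $f$ is
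a hyperelliptic map. By Lemma \ref{dual}(ii), the only condition in
\eqref{criterion} that can fail is the one on the azimuth at $m$ itself.
\end{proof}

\begin{prop}\label{double}
Suppose $X$ is hyperelliptic, and let $f:Y\to\PP^1$ be a hyperelliptic map.
Then $L=f^*\cO(k)$ and $V=f^*H^0(\cO(k))$ for some $k\geq1$. If $Y$ has a
bimark, then $k\geq2$.
\end{prop}
\begin{proof}
Let $\sigma$ be the involution of $N$ over $\PP^1$, and let
$\alpha\in H^0(\omega_N(E))$. By \eqref{criterion}, its poles have order
$\leq2$. At a ramification point choose $t$ with $\sigma^*t=-t$. The polar part
of $\alpha+\sigma^*\alpha$ there is $2\Res(\alpha)\,dt/t$. At the two points of
an unramified fibre use the pullback $u$ of one coordinate on $\PP^1$. The
polar part of $\alpha+\sigma^*\alpha$ is then the sum of the two polar parts of
$\alpha$. At a bimark, the hyperelliptic azimuth requires precisely that the
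two coefficients of $du/u^2$ have sum zero. Thus $\alpha\in V$ iff
$\alpha+\sigma^*\alpha$ is holomorphic. An invariant holomorphic differential
descends to $\PP^1$ and so vanishes.

Hence $V=H^0(M)$, where the line bundle $M=\cO(k)$ is the anti-invariant part
of $f_*\omega_N(E)$. Its local generators are $dt/t^j$ and $(du,-du)/u^j$, with
$j$ the multiplicity in $E$. These also generate $L$, so $L=f^*M$. Finally,
$2k=\deg L$ is the positive number $\deg\omega_X|_Y$ plus the number of marked
points.
\end{proof}

\begin{prop}\label{tacnode}
At an exceptional bimark $m=\{p,q\}$, the system $V$ maps the two branches of
$Y$ onto an ordinary tacnode. None of the systems $V(-ip-iq)$, $i=0,1,2$,
embeds $p+q$.
\end{prop}
\begin{proof}
Let $V'=f^*H^0(\cO(k))$, $k\geq2$, be the system obtained after correcting the
azimuth. Then $V(-p-q)=V'(-p-q)$. This gives the last assertion for $i=1,2$,
and the azimuthal condition gives it for $i=0$.

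It also shows that $V$ contains $\alpha_1,\alpha_2$ with leading terms
$(du,-du)/u$ and $(du,-du)$ at $m$. As $V$ embeds $2p$, it contains $\alpha_0$
with nonzero leading term $(\lambda\,du,-\mu\,du)/u^2$. Here $\lambda\mu\neq0$
and $\lambda\neq\mu$, because $\zeta_m$ is regular and not hyperelliptic. Put
$x=\alpha_1/\alpha_0$ and $y=\alpha_2/\alpha_0$. Since $\alpha_0,\alpha_1$ span
$V$ modulo $V(-2p-2q)$, both image branches are smooth and tangent to the
$x$-axis. On one $y=\lambda x^2+\cdots$, and on the other $y=\mu x^2+\cdots$.
So they meet in a scheme of length exactly 2.
\end{proof}

\begin{defn}[{\cite[6.3]{ran}}]\label{eva}
A system $V$ on a marked curve is \emph{essentially very ample} if it embeds
all length-2 subschemes other than the $D_m$, and

(a) for each unimark $p$, some $V(-ip)$ with $0\leq i\leq3$ embeds $2p$;

(b) for each bimark $\{p,q\}$, some $V(-ip-iq)$ with $0\leq i\leq2$ embeds
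$p+q$.
\end{defn}

Finally, let $X$ be semistable. It arises from its stable model $\bar X$ by
inserting chains of lines, or \emph{bridges}, at some nodes. Azimuths,
hyperellipticity and exceptional bimarks refer to $\bar X$. Following
\cite[5.8]{ran}, the blocks of $X$ and their systems are of two kinds.
\begin{itemize}
\item A block of $\bar X$, cut at those of its nodes where bridges are
inserted, carries the pullback of its system. Each such node leaves a new
bimark.
\item A line $(\PP^1;0,\infty)$ of a bridge carries $\langle dx,dx/x^2\rangle$
if $X$ is hyperelliptic, azimuths included. Otherwise $x\,dx$, or $dx/x^3$, or
both are added. Both are added if the bridge is nonseparating. On a separating
bridge, $0$ and $\infty$ are unimarks and the choice will not matter.
\end{itemize}

\begin{thm}[Ran]\label{main}
Let $X$ be a semistable middle-azimuthal curve of genus $\geq2$.

{\rm(i)} If $X$ is not hyperelliptic, the sepcanonical system is essentially
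very ample on every block, except that at an exceptional bimark clause {\rm(b)}
fails and the image has an ordinary tacnode.

{\rm(ii)} If $X$ is hyperelliptic, the sepcanonical system maps every block
$2:1$ onto a rational normal curve.
\end{thm}
\begin{proof}
For stable $X$, (ii) is Proposition \ref{double}, and (i) is Propositions
\ref{embed} and \ref{tacnode}. In (a) and (b) take $i=2$ at co-hyperelliptic
marks and $i=0$ at the others.

For semistable $X$, both conclusions persist when nodes of a block of $\bar X$
are cut. This is clear for (ii). For (i), a length-2 scheme other than a new
bimark maps isomorphically to one on $\bar X$. At a new bimark, $V(-p-q)$
embeds $p+q$ because $V$ embeds all tangent vectors at the node.

On a line of a bridge, up to $x\mapsto1/x$, the map is
\[(1:x^2),\qquad(1:x^2:x^3)\qquad\text{or}\qquad(1:x:x^3:x^4).\]
The first occurs in case (ii), and is a double cover of a line. The second is
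an embedding except for a cusp at the unimark $0$, where (a) holds with $i=2$.
The third is an embedding.
\end{proof}

\begin{remarks}
(i) Exceptional bimarks occur already in genus 3. Join two elliptic curves at
two points, and choose any regular middle azimuth but the hyperelliptic one.
Each curve is mapped birationally onto a tacnodal plane quartic. By Proposition
\ref{tacnode}, neither alternative of \cite[Theorem 6.5]{ran} holds literally,
so the exception in Theorem \ref{main}(i) cannot be removed. The argument for
this case in \cite[Lemma 6.1]{ran} addresses only the embedding away from
$p+q$, which is contained in Proposition \ref{embed}(i).

(ii) If $X$ is stable with no seps or biseps, then $Y=X$ and
$V=H^0(\omega_X)$. We recover the nodal case of Catanese's theorem \cite{cat}:
either $\omega_X$ is very ample, or $X$ is a finite double cover of $\PP^1$.

(iii) Ran also interprets the sepcanonical system as a limit of twisted
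canonical systems \cite[Theorem 5.10]{ran}. As he notes, the dichotomy does not
depend on that result. We have neither used nor reproved it.
\end{remarks}

\end{document}
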